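\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\rH}{{\rm H}}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Enriques surfaces]{The Katsura-Kond\=o family of Enriques surfaces in characteristic 2 and an intersection of three quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katsura and Kond\=o on a 1-dimensional family of classical and supersingular Enriques surfaces covered by the supersingular $K3$ surface with Artin invariant 1. We show that these surfaces are the quotients of one explicit intersection of three quadrics by a pencil of linear vector fields. We also recover the forty $(-2)$-classes on them whose reflection group has finite index.
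\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Throughout, $k$ is an algebraically closed field of characteristic 2, and $\omega\in k$ is a primitive cube root of unity. Let $Y$ be the relatively minimal elliptic surface over the $t$-line given by
\begin{equation}\label{Y}
y^2+y+x^3+t^2x(y^2+y+1)=0,
\end{equation}
and let $D$ be the rational vector field
\begin{equation}\label{D}
D=(t+a)(t+b)\frac{\partial}{\partial t}+\frac{1+t^2x}{t+1}\frac{\partial}{\partial x}
\qquad (a+b=ab,\ a^3\neq1).
\end{equation}
Katsura and Kond\=o \cite[\S 4]{KK} proved that the quotient $Y^D$ blows down to an Enriques surface $X$, which is supersingular for $a=b=0$ and classical in all other cases. Our aim is to give a simpler proof of this result (Theorem \ref{main}).

In \cite{KK} the divisor of $D$ is computed on local charts of the resolution of twelve singular points, and $X$ is shown to be an Enriques surface by the formulas of Rudakov-Shafarevich and Katsura-Takeda. Its type is found from the theory of wild fibers, the unirationality of $Y$ and a theorem of Crew. Following Ekedahl, Hyland and Shepherd-Barron \cite{EHS}, Schr\"oer \cite{S} and Matsumoto \cite{M} worked instead with regular vector fields on singular $K3$ surfaces. In particular, Matsumoto \cite[\S 3.2]{M} gave a general criterion for the quotient to be a classical or supersingular Enriques surface, whose local part rests on his classification of quotients of rational double points. To apply it to $D$, one must still construct the singular model of $Y$, and verify that $D$ is regular and has no zeros on it.

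The observation of this paper is that the singular model is the surface
$$
Z:\quad u_1^2=u_2u_3+v_2v_3,\quad u_2^2=u_3u_1+v_3v_1,\quad u_3^2=u_1u_2+v_1v_2
$$
in ${\bf P}^5$, and that on this model $D$ is the \emph{linear} vector field
$$
u_i\mapsto v_i,\qquad v_i\mapsto u_i+ab\,v_i .
$$
Its regularity is then automatic. Its square and its zeros are read off from the characteristic polynomial $\lambda^2+ab\lambda+1$ of a $2\times2$ matrix. The quotient is treated by a short direct argument, and none of the results mentioned in the previous paragraph is used.

The construction of Enriques surfaces from three quadrics with a linear action goes back to Bombieri, Mumford and Reid \cite[\S 3]{BM}, and Liedtke \cite{L} showed that, birationally, it gives all of them. Quadrics of a similar shape occur in a complex example of Mukai (see Mukai-Ohashi \cite{MO} and Kond\=o \cite[\S 3.1]{Ko2}). We have not found the above model of the pair $(Y,D)$ in the literature. The cohomological argument in Lemma \ref{global} is not new: it is essentially that of \cite[\S 3]{BM} and \cite[\S 3.2]{M}, and we give it in full.

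The proof of the main theorem is contained in Sections \ref{s3} and \ref{s4}. In Sections \ref{s5} and \ref{s6} we add a proof of the accompanying result of \cite{KK}, that $X$ carries 30 nodal curves and ten non-effective $(-2)$-classes whose reflection group has finite index (Theorem \ref{reflection}). There we keep the plan and the combinatorics of \cite{KK}, but we define the ten classes by a formula instead of selecting them among 168 classes on $Y$.

\section{Preliminaries}\label{s2}

Let $S$ be a normal projective surface. A \emph{node} of $S$ is a double point whose projectivized tangent cone is a nonsingular conic, that is, a rational double point of type $A_1$. A \emph{nodal curve} is a nonsingular rational curve on a $K3$ or an Enriques surface.

Let $\delta\ne0$ be a rational vector field on $S$ with $\delta^2=c\delta$, $c\in k$. The functions killed by $\delta$ form the structure sheaf of a normal surface $S^\delta$, and the map $S\to S^\delta$ is finite and purely inseparable of degree 2. We say that a regular $\delta$ \emph{has no zeros} if at each point there is a local function $z$ such that $\delta z$ is a unit. In this case $S\to S^\delta$ is a torsor under $\mu_2$ if $c\neq0$, and under $\alpha_2$ if $c=0$.

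An Enriques surface is a nonsingular projective surface $X$ with $K_X$ numerically trivial and $b_2(X)=10$. We recall from Bombieri-Mumford \cite[\S 3]{BM} that $X$ is classical if and only if $\rH^1(X,\calO_X)=0$, and supersingular if and only if $\rH^1(X,\calO_X)$ is nonzero and killed by the Frobenius map. Its canonical cover is then the unique nontrivial $\mu_2$-torsor, respectively $\alpha_2$-torsor, over $X$ (up to automorphisms of the group).

\section{An intersection of three quadrics}\label{s3}

In this section $\{i,j,l\}=\{1,2,3\}$. We write the points of ${\bf P}^5$ as $(u,v)$ with $u,v\in k^3$. Let $Z$ be the subscheme defined by
$$
Q_i=u_i^2+u_ju_l+v_jv_l=0\qquad(i=1,2,3).
$$

\begin{lemma}\label{nodes}
There are exactly twelve points of $Z$ at which $u$ and $v$ are linearly dependent. At each of them, either $u=0$ or $v=\lambda u$ with $\lambda\in\{0,\omega,\omega^2\}$. These points are nodes, and elsewhere $Z$ is a nonsingular surface.
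\end{lemma}

\begin{proof}
If $u=0$, then $v$ is one of the three coordinate points. If $v=\lambda u$, the equations become $u_i^2=(1+\lambda)^2u_ju_l$. No $u_i$ vanishes, since otherwise all would. The product of the equations gives $(1+\lambda)^6=1$, that is, $\lambda\in\{0,\omega,\omega^2\}$, and we also get $u_1^3=u_2^3=u_3^3$. For each such $\lambda$ there are three solutions $u=(1,\zeta,(1+\lambda)\zeta^2)$, $\zeta^3=1$. This gives twelve points. Each has the form
\begin{equation}\label{point}
P=(\alpha e,\beta e),\qquad \alpha\neq\beta,\qquad e\in k^3,\quad e_1^3+e_2^3+e_3^3\neq0 .
\end{equation}

For any nonzero $e\in k^3$, the quadric $Q_e=\sum e_iQ_i$ has polar form
$$\det(e,u,u')+\det(e,v,v'),$$
with radical $ke\oplus ke$. Hence the $dQ_i$ are independent outside the twelve points, and at the point (\ref{point}) their only relation is $dQ_e=0$. The tangent cone at $P$ is therefore cut out by $Q_e$ on the tangent space $\{\alpha u+\beta v\in ke\}/kP$. If $W$ is a complement of $ke$ in $k^3$, this space is represented by the vectors $z(e,e)+(\beta w,\alpha w)$ with $z\in k$, $w\in W$. On it $Q_e$ equals
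$$(e_1^3+e_2^3+e_3^3)z^2+q(w),$$
where $q$ has the nondegenerate polar form $(\alpha+\beta)^2\det(e,w,w')$. This is a nonsingular conic.
\end{proof}

Thus $Z$ is a normal complete intersection of three quadrics. In particular it is irreducible,
\begin{equation}\label{K3}
\omega_Z\cong\calO_Z,\qquad \rH^1(Z,\calO_Z)=0,\qquad\chi(\calO_Z)=2,
\end{equation}
and its minimal resolution is a $K3$ surface.

For $c\in k$ we define a linear vector field $\delta=\delta_c$ on ${\bf P}^5$ by
$$
\delta u_i=v_i,\qquad \delta v_i=u_i+cv_i .
$$

\begin{lemma}\label{field}
The field $\delta$ is tangent to $Z$ and satisfies $\delta^2=c\delta$. If $c\neq1$, it has no zeros on $Z$.
\end{lemma}

\begin{proof}
We have $\delta(u_ju_l)=u_jv_l+u_lv_j=\delta(v_jv_l)$, so $\delta Q_i=0$. On linear forms $\delta^2+c\delta$ is the identity. Hence it is the Euler field, which is zero on ${\bf P}^5$. At a zero of $\delta$ we have $(v,u+cv)=\lambda(u,v)$, so that $u\ne 0$, $v=\lambda u$ and $\lambda^2+c\lambda+1=0$. If this point lies on $Z$, then $\lambda=\omega$ or $\omega^2$ by Lemma \ref{nodes}, and $c=1$.
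\end{proof}

\begin{lemma}\label{model}
The surface $Y$ is the minimal resolution of $Z$, in such a way that $D=\delta_c$ with $c=a+b=ab$.
\end{lemma}

\begin{proof}
In terms of $(p_1,p_2,p_3)=(x,\,y+\omega,\,y+\omega^2)$, the equation (\ref{Y}) takes the Hesse form
\begin{equation}\label{hesse}
p_1^3+p_2^3+p_3^3+t^2p_1p_2p_3=0 .
\end{equation}
We put
\begin{equation}\label{map}
u_i=p_i^2+p_jp_l,\qquad v_i=(t+1)p_jp_l .
\end{equation}
Then
$$u_i^2+u_ju_l=p_i(p_1^3+p_2^3+p_3^3+p_1p_2p_3)=(t+1)^2p_i^2p_jp_l=v_jv_l,$$
so (\ref{map}) is a rational map from $Y$ to $Z$. It is birational, because $p_i/p_j=v_j/v_i$ and $p_2+p_3=1$ determine the $p_i$, and then $v_1/u_1$ determines $t$. Hence $Y$ is obtained by blowing-ups from the $K3$ surface which resolves $Z$. Since $K_Y$ has degree zero on the fibers, an exceptional curve of the first kind on $Y$ would lie in a fiber. By relative minimality there is none.

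Let $\theta=(t+1)D$. Then $\theta x=1+t^2x$, and differentiating (\ref{Y}) gives $\theta y=p_1^2+t^2p_2p_3$. We claim that
$$
\theta(p_jp_l)=p_i^2+t^2p_jp_l .
$$
Indeed, $\theta(p_2p_3)=\theta y$. By (\ref{Y}) we have $p_1\theta y=y^2+y$, so
$$\theta(p_1p_3)=p_3(1+t^2p_1)+y^2+y=p_2^2+t^2p_1p_3,$$
and likewise for $p_1p_2$. The claim, together with $Dt=t^2+c(t+1)$, gives
$$
Du_i=v_i+\frac{u_i}{t+1},\qquad Dv_i=p_i^2+cv_i=u_i+cv_i+\frac{v_i}{t+1}.
$$
The last terms form a multiple of the Euler field. Therefore $D=\delta_c$ on ratios of coordinates.
\end{proof}

The next fact is known (Dolgachev-Kond\=o \cite{DK}). We include a proof for completeness.

\begin{lemma}\label{artin}
The $K3$ surface $Y$ is supersingular with Artin invariant $1$.
\end{lemma}

\begin{proof}
The Hesse pencil contains four triangles. After the base change in (\ref{hesse}) they give fibers of type $I_6$ over $t=1,\omega,\omega^2,\infty$. Their components and the zero section $(0,1,1)$ span a sublattice $U\oplus A_5^{\oplus4}$ of $\NS(Y)$, of rank 22 and discriminant $-6^4$. The quotient of $\NS(Y)$ by this sublattice is the group of sections (Shioda \cite[Theorem 1.3]{Sh}). That group contains the nine flexes of (\ref{hesse}), and also the point $(t,1,1)$, which has order 2 because it is fixed by the inversion $p_2\leftrightarrow p_3$. So the discriminant of $\NS(Y)$ divides $6^4/18^2=4$. It is minus a square, and no even unimodular lattice has signature $(1,21)$. Hence it equals $-4$.
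\end{proof}

\section{Construction of Enriques surfaces}\label{s4}

We assume $c\neq1$, and we let $\pi:Z\to X_c=Z^\delta$ be the quotient. We denote by $E_1,\dots,E_{12}$ the exceptional curves of $Y\to Z$.

Let $(B,\gm)$ be the local ring of a closed point $P\in Z$, and let $(A,\gn)$ be that of $\pi(P)$. By Lemma \ref{field} there is $z\in\gm$ such that $\delta z$ is a unit. Put $\partial=\delta/\delta z$. Then $\partial^2$ is a multiple of $\delta$ which kills $z$, so $\partial^2=0$. Writing $f=(f+z\partial f)+(\partial f)z$ for $f\in B$, we obtain
\begin{equation}\label{free}
B=A\oplus Az,\qquad g:=z^2\in\gn .
\end{equation}

\begin{lemma}\label{local}
The surface $X_c$ is nonsingular, and $Y^\delta$ is its blowing-up at the images of the twelve nodes. The divisor of $\delta$ on $Y$ is $-(E_1+\dots+E_{12})$.
\end{lemma}

\begin{proof}
From $\gm=\gn\oplus Az$ we get
$$
\gm/\gm^2=\gn/(\gn^2+gA)\oplus kz,\qquad \gm^3\subset\gn^2\oplus(\gn^2+gA)z .
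$$
If $P$ is nonsingular, the first formula shows that $\gn$ is generated by $g$ and one more element, so $A$ is regular. If $P$ is a node, let $w_1,w_2\in\gn$ give a basis of $\gn/(\gn^2+gA)$. The equation of the tangent cone is a relation
$$\varepsilon z^2+q(w_1,w_2)+\ell(w_1,w_2)z\in\gm^3$$
with $\varepsilon\in k$, $q$ quadratic and $\ell$ linear. The second formula gives $\ell=0$ and $\varepsilon g\in\gn^2$. As the conic is nonsingular, $\varepsilon\neq0$. Thus $g\in\gn^2$ and $\gn=(w_1,w_2)$, so $A$ is again regular.

Since $z^2\in(w_1,w_2)^2$, the blowing-up of the node is covered by the two charts with rings
$$B[\gm/w_i]=A[\gn/w_i]\oplus A[\gn/w_i]\cdot z/w_i\qquad(i=1,2).$$
The field $w_i\partial$ kills the first summand and sends $z/w_i$ to 1. So the rings of invariants are the charts $A[\gn/w_i]$ of the blowing-up of $X_c$, and $\delta$ has a simple pole along the exceptional curve $w_i=0$.
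\end{proof}

\begin{lemma}\label{global}
The surface $X=X_c$ is an Enriques surface. It is classical if $c\neq0$, and supersingular if $c=0$.
\end{lemma}

\begin{proof}
Let $L\subset\pi_*\calO_Z$ be the image of $\delta$, so that
\begin{equation}\label{exact}
0\longrightarrow\calO_X\longrightarrow\pi_*\calO_Z\stackrel{\delta}{\longrightarrow}L\longrightarrow0
\end{equation}
is exact. By (\ref{free}), $L$ is locally generated by the unit $\delta z$. Hence $L$ is invertible and $\pi^*L\cong\calO_Z$. The maps $f\mapsto\partial(zf)$ and $f\mapsto\partial f$ form the basis dual to $1,z$, so $\delta$ freely generates the $\pi_*\calO_Z$-module $\mathcal{H}om(\pi_*\calO_Z,L)$. Duality for the finite flat map $\pi$ now gives $\omega_Z\cong\pi^*(\omega_X\otimes L^{-1})$.

By (\ref{K3}), both $L$ and $\omega_X$ therefore have trivial pullback, and so they are numerically trivial. The Riemann-Roch theorem and (\ref{exact}) give $2=2\chi(\calO_X)$, and Noether's formula gives $c_2(X)=12$. We have $b_1(X)=0$ because $X$ is dominated by a $K3$ surface. Hence $b_2(X)=10$.

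If $c\neq0$, then $\delta/c$ is idempotent and (\ref{exact}) splits. Thus $\rH^1(X,\calO_X)$ is a summand of $\rH^1(Z,\calO_Z)=0$. If $c=0$, then $\delta z\in A$, so $L=\calO_X$, and (\ref{exact}) gives $\rH^1(X,\calO_X)\cong k$. Squares of functions on $Z$ are functions on $X$. Hence the Frobenius map of $\rH^1(X,\calO_X)$ factors through $\rH^1(Z,\calO_Z)=0$.
\end{proof}

\begin{theorem}[Katsura-Kond\=o]\label{main}
Let $Y$ and $D$ be given by $(\ref{Y})$ and $(\ref{D})$. Then $Y^D$ is nonsingular, and the poles of $D$ map to twelve disjoint exceptional curves of the first kind on it. Let $X$ be the surface obtained by contracting them.
\begin{itemize}
\item[(i)] If $a=b=0$, then $X$ is a supersingular Enriques surface.
\item[(ii)] If $a\notin{\bf F}_4$, then $X$ is a classical Enriques surface.
\end{itemize}
In both cases the canonical cover of $X$ is the twelve-nodal surface $Z$, whose minimal resolution $Y$ is the supersingular $K3$ surface with Artin invariant $1$.
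\end{theorem}

\begin{proof}
Put $c=a+b=ab$, so that $a^2+ca+c=0$. Then $c\neq1$ because $a^3\neq1$, and $c=0$ exactly when $a=b=0$. By Lemmas \ref{model} and \ref{local}, the first assertion holds and $X=X_c$. Lemma \ref{global} gives (i) and (ii). The torsor $Z\to X$ is nontrivial because $Z$ is reduced, so it is the canonical cover. The rest is Lemma \ref{artin}.
\end{proof}

\begin{remark}
The model also shows that the family varies in moduli. Write $\delta_c=\delta_0+c\delta_\infty$ with $\delta_\infty=\sum v_i\,\partial/\partial v_i$. A member of this pencil can vanish only where $u$ and $v$ are dependent. So $\delta_0,\delta_\infty$ trivialize the tangent bundle of the nonsingular part of $Z$, and they span all vector fields on $Z$. An automorphism of $Z$ thus acts on the $c$-line. It fixes $0$, the only member with square zero, and it preserves $\{1,\infty\}$, the set of members with zeros on $Z$. Isomorphisms lift to canonical covers. Hence $X_c\cong X_{c'}$ implies $c'=c$ or $c'=c/(c+1)$.
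\end{remark}

\section{$30$ nodal curves and ten $(-2)$-classes}\label{s5}

Putting $T=tp_1p_2p_3$ in (\ref{hesse}), we see that $Y$ is birational to the double plane $T^2=p_1p_2p_3(p_1^3+p_2^3+p_3^3)$. We recall the following from \cite{DK}. This double plane has 21 nodes, lying over the points of ${\bf P}^2({\bf F}_4)$, and its minimal resolution is a $K3$ surface, hence is $Y$. The 21 points $q$ and the 21 lines $\ell$ of ${\bf P}^2({\bf F}_4)$ give nodal curves $R_q$ and $R_\ell$ on $Y$. The only intersections among them are $\langle R_q,R_\ell\rangle=1$ for $q\in\ell$. The pullback $h$ of the class of a line equals $2R_\ell+\sum_{q\in\ell}R_q$.

The map (\ref{map}) is constant on $R_q$ for the six vertices $q$ of the triangles $t=\omega,\omega^2$. We label these points $1,\dots,6$. For the six sides $\ell$ of the triangles $t=1,\infty$, it sends $R_\ell$ into the finite sets $Z\cap\{v=0\}$ and $Z\cap\{u=0\}$. So these twelve curves are $E_1,\dots,E_{12}$. Let $\varphi:Y\to X$ be the composite map.

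A \emph{duad} is a pair $ij$ of the letters $1,\dots,6$, and a \emph{syntheme} is a set of three disjoint duads. There are fifteen of each.

\begin{lemma}\label{thirty}
The other $30$ curves map to nodal curves $C_{ij}$ and $C_s$ on $X$, indexed by the duads and the synthemes. The intersection number of two distinct ones is $1$ for two duads with a common letter, $1$ for two synthemes without a common duad, $2$ for a duad and a syntheme containing it, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $R$ be one of the 30 curves, let $C=\varphi(R)$, and let $E_R$ be the sum of the $n$ curves $E_i$ which meet $R$. Since $\varphi^*C$ is orthogonal to all $E_i$, it equals $m(R+\frac12E_R)$ with $m=1$ or $2$. So $C^2=m^2(n-4)/4$. This number is even and at least $-2$, whence $n\geq2$. The sum of the thirty numbers $n$ is $12\cdot5$. Therefore $n=2$, $m=2$ and $C^2=-2$, and $C$ is a nodal curve.

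Consequently each of the fifteen remaining lines contains exactly two labelled points, which form a duad. Each of the fifteen remaining points lies on exactly three of these lines, which form a syntheme. Two such points are joined by one of the six sides if and only if their synthemes have no common duad. The intersection numbers now follow from $\langle C,C'\rangle=\langle2R+E_R,R'\rangle$.
\end{proof}

The intersection matrix of the $C_{ij}$ is ${}^tNN-4I$, where $N$ is the $6\times15$ incidence matrix of letters and duads. As $N\,{}^tN$ has eigenvalues $10,4,4,4,4,4$, the intersection matrix has rank 10. So the $C_{ij}$ span $\Num(X)\otimes{\bf Q}$, where $\Num(X)$ is the lattice of numerical equivalence classes.

For each of the ten partitions of the letters into two triples, we put
$$
r_{ijl|mno}=C_{im}+C_{in}+C_{io}-C_{jl}\ \in\Num(X).
$$
By Lemma \ref{thirty}, this class has intersection number 2 with the six duads lying in one of the triples, and with the six synthemes which match the two triples. It is orthogonal to the other eighteen curves. In particular it depends only on the partition. It follows that $r^2=-2$ for each of these classes, and that $\langle r,r'\rangle=2$ for two distinct ones.

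\begin{lemma}\label{ten}
The ten classes $r$ are not effective.
\end{lemma}

\begin{proof}
We have $\varphi^*C_{ij}=h-\sum_{s\ni ij}R_s$, where synthemes are regarded as points. Hence $\varphi^*r=2h-\sum R_s$, the sum being over the six matching synthemes. No three of these six points are collinear, since $\langle\varphi^*r,R_\ell\rangle\geq0$ for all 21 lines. The direct image of $\calO_Y$ on ${\bf P}^2$ is $\calO\oplus\calO(-3)$, so $|2h|$ consists of pullbacks of conics. If $r$ were effective, the six points would thus lie on a conic, which we could take to be defined over ${\bf F}_4$. This conic would be nonsingular, and would have only five rational points, a contradiction.
\end{proof}

\section{The reflection group}\label{s6}

The graph of a set of $(-2)$-vectors joins two of them by as many edges as their product. A \emph{parabolic subdiagram} is an induced subgraph whose components are extended Dynkin diagrams. Its rank is the number of vertices minus the number of components.

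\begin{prop}[Vinberg \cite{V}; see also {\cite[Theorem 1.9]{Ko1}}]\label{vinberg}
Let $\Delta$ be a finite set of $(-2)$-vectors in $\Num(X)$ which spans $\Num(X)\otimes{\bf Q}$. Assume that the products of distinct members are $0$, $1$ or $2$, and that some vector of positive square has positive product with all members. If every connected parabolic subdiagram of the graph of $\Delta$ is a component of a parabolic subdiagram of rank $8$, then the reflections in $\Delta$ generate a subgroup of finite index in ${\rm O}(\Num(X))$.
\end{prop}

Let $\Gamma$ be the graph of our forty classes. We regard duads and synthemes as the odd involutions of $\mathfrak{S}_6$, and partitions as its Sylow 3-subgroups. A simple edge joins two conjugate involutions whose product has order 3. A double edge joins two non-conjugate commuting involutions, or two subgroups, or an involution and a subgroup which it normalizes. So $\Aut(\mathfrak{S}_6)$ acts on $\Gamma$, and outer automorphisms exchange duads and synthemes.

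\begin{theorem}[Katsura-Kond\=o]\label{reflection}
The reflections in the $30$ nodal curves and the ten non-effective $(-2)$-classes generate a subgroup of finite index in ${\rm O}(\Num(X))$.
\end{theorem}

\begin{proof}
The class $\sum C_{ij}$ has positive square and positive product with all forty classes. A connected parabolic subdiagram with a double edge is an $\tilde A_1$. Up to $\Aut(\mathfrak{S}_6)$ there are three of these: a duad and a syntheme, a duad and a partition, and two partitions.

A connected parabolic subdiagram without double edges may be assumed to consist of duads. No duad meets three disjoint duads, so the types $\tilde D$ and $\tilde E$ do not occur. The diagram is therefore a cycle. It consists of three duads with a common letter, or of the sides of a polygon on 3, 4, 5 or 6 letters.

Up to $\Aut(\mathfrak{S}_6)$, each of these eight diagrams is a component of one of the following subdiagrams of rank 8 (compare \cite[\S 7]{KK}). The braces enclose the components.

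\smallskip
\begin{itemize}\raggedright
\item[(i)] $\tilde A_2^{\oplus4}$: \ $\{12,13,23\}$, \ $\{45,46,56\}$, \ $\{(14,25,36)$, $(15,26,34)$, $(16,24,35)\}$, \ $\{(14,26,35)$, $(15,24,36)$, $(16,25,34)\}$.
\item[(ii)] $\tilde A_4^{\oplus2}$: \ $\{12,23,34,45,15\}$, \ $\{(16,24,35)$, $(14,26,35)$, $(14,25,36)$, $(13,25,46)$, $(13,24,56)\}$.
\item[(iii)] $\tilde A_5\oplus\tilde A_2\oplus\tilde A_1$: \ $\{$the six synthemes containing $12$ or $13\}$, \ $\{14,15,16\}$, \ $\{23,\ 123|456\}$.
\item[(iv)] $\tilde A_3^{\oplus2}\oplus\tilde A_1^{\oplus2}$: \ $\{13,14,23,24\}$, \ $\{$the four synthemes containing exactly one of $12$ and $34\}$, \ $\{56,\ (12,34,56)\}$, \ $\{125|346,\ 126|345\}$.
\end{itemize}

\smallskip\noindent
Hence Proposition \ref{vinberg} applies.
\end{proof}

\end{document}
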